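\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hmargin=2.4cm,vmargin=2.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\title{Sharp edge-connectivity bounds for circular flows\\ in mono-directed signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi(\ell)$ be the supremum of the circular flow indices of $\ell$-edge-connected mono-directed signed graphs. Li, Naserasr, Wang and Zhu gave upper bounds on $\phi(\ell)$ of the form $2+(6+o(1))/\ell$. Naserasr, building on work of Jafari, recently proved that $\phi(\ell)\le \frac{2\ell}{\ell-2}$. We show that $\phi(\ell)=\frac{2\ell}{\ell-2}$ for every $\ell\ge4$ except possibly $5$ and $9$, and that the supremum is approached by simple $\ell$-regular signed graphs. We also prove $\phi(5)\ge\frac{22}{7}$ and $\phi(9)\ge\frac{48}{19}$. The first of these inequalities disproves the conjecture that every $5$-edge-connected signed graph admits a circular $3$-flow. As a consequence, for every $k\geq 2$, the edge-connectivities $3k-1$, $3k$ and $3k+1$ in the theorem of Li, Naserasr, Wang and Zhu have optimal values exactly $2k$, $2k$ and $2k+1$.
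\end{abstract}

\section{Introduction}

Nowhere-zero flows go back to Tutte \cite{T54}, and their real-valued refinement, circular flows, to Goddyn, Tarsi and Zhang \cite{GTZ98}. Li, Naserasr, Wang and Zhu \cite{LNWZ} extended circular flows to signed graphs by dualizing the circular colorings of \cite{NWZ21}. Here a \emph{signed graph} $(G,\sigma)$ is a graph $G$ with a signature $\sigma:E(G)\to\{+,-\}$. Edges are oriented in the ordinary way, so this notion differs from that of flows in bi-directed graphs.

\begin{definition}[\cite{LNWZ}]
Let $r\ge2$. A \emph{circular $r$-flow} in $(G,\sigma)$ consists of an orientation of $G$ and a function $\psi:E(G)\to(-r,r)$ with net inflow zero at every vertex, such that
\begin{itemize}
\item $|\psi(e)|\in[1,r-1]$ if $e$ is positive;
\item $|\psi(e)|\in[0,\frac r2-1]\cup[\frac r2+1,r)$ if $e$ is negative.
\end{itemize}
The \emph{circular flow index} $\Phi_c(G,\sigma)$ is the infimum of the numbers $r$ for which such a flow exists.
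\end{definition}

A circular $r$-flow exists if and only if $r\ge\Phi_c(G,\sigma)$; see \cite{LNWZ}. When all edges are positive, $\Phi_c$ is the usual circular flow index of $G$. We study the function
\[
\phi(\ell)=\sup\{\Phi_c(G,\sigma): G\text{ is $\ell$-edge-connected}\}.
\]

For graphs, Jaeger \cite{J88} conjectured that edge-connectivity $4p$ forces a circular $(2+\frac1p)$-flow. Following Thomassen \cite{Th12}, Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ13} proved that $6p$ suffices. Han, Li, Wu and Zhang \cite{HLWZ18} refuted the conjecture for $p\ge3$, and for $p\geq5$ they found $(4p+1)$-edge-connected counterexamples.

For signed graphs, the main theorem of \cite{LNWZ} rests on the orientation results of \cite{LTWZ13,LWZ20}. It says that, for $k\ge2$, edge-connectivity $3k-1$, $3k$ and $3k+1$ implies, respectively,
\begin{equation}\label{eq:three}
\Phi_c\le\frac{2k}{k-1},\qquad \Phi_c<\frac{2k}{k-1},\qquad \Phi_c\le\frac{4k+2}{2k-1}.
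\end{equation}
The same paper asks for tight bounds, and conjectures that $\phi(5)\le3$.

The upper bounds were much improved in 2026. Using a lattice method of Alon, Buci\'c and Davies, Jafari \cite{Jaf} bounded the circular flow index of a graph in terms of its fractional spanning-tree packing number. In particular he replaced $6p$ by $4p+2$. Naserasr extended this to signed graphs. We quote his theorem in our sign convention, which is the opposite of his.

\begin{theorem}[{\cite[Theorem 1]{Nas}}]\label{thm:upper}
Let $\ell\ge3$ be an integer. If every cut of $(G,\sigma)$ with an odd number of positive edges has size at least $\ell$, then $\Phi_c(G,\sigma)<\frac{2\ell}{\ell-2}$. In particular, this holds if $G$ is $\ell$-edge-connected.
\end{theorem}

Tightness is discussed at the end of \cite{Nas}, where the best bound on the circular flow index for each edge-connectivity is left as an open question. For $\ell=4$, Theorem~\ref{thm:upper} is tight by the duals of the signed bipartite planar graphs of \cite{NWZ21} whose circular chromatic numbers tend to $4$; see also \cite{KNNW}. Replacing edges by suitably signed parallel classes extends this to all multiples of $4$, and we claim no novelty for those values of $\phi$. For odd $\ell$, the graph $K_{\ell+1}$ gives $\phi(\ell)\ge\frac{2(\ell+1)}{\ell-1}$. By \cite{HLWZ18}, this inequality is strict when $\ell\equiv1\pmod 4$ and $\ell\ge21$.

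In this paper we prove that
\[
\phi(\ell)=\frac{2\ell}{\ell-2}\qquad\text{for every }\ell\ge4\text{ with }\ell\notin\{5,9\},
\]
and that $\phi(5)\ge\frac{22}7$ and $\phi(9)\ge\frac{48}{19}$. The upper bound is Theorem~\ref{thm:upper}, and our contribution is the matching construction. It follows that the conjecture $\phi(5)\le3$ is false. It also follows that the least edge-connectivity forcing each inequality in \eqref{eq:three} is $2k$, $2k$ and $2k+1$, respectively, for every $k\ge2$ without exception. We do not determine $\phi(\ell)$ for $\ell\in\{2,3,5,9\}$.

Section~\ref{sec:poles} reduces the problem to improving a gadget, called a brake, by a fixed amount. Section~\ref{sec:frames} supplies the two structures used for this. The main theorem is proved in Section~\ref{sec:main} and applied in Section~\ref{sec:app}. The idea of enlarging a forbidden interval by iterating a gadget comes from the planar example of \cite{NWZ21}. Replacing a vertex by a gadget with the same number of outgoing edges is a standard operation, used for instance by Meredith \cite{M73}.

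Graphs are finite and loopless, and may have parallel edges. A value assigned to a directed edge changes sign when the edge is reversed. We write $\{i,j,k\}=\{1,2,3\}$ whenever these three letters occur together as indices.

\section{Currents, poles and brakes}\label{sec:poles}

A \emph{graft} is a graph $G$ with a set $T$ of an even number of vertices. We call the vertices in $T$ \emph{odd} and the others \emph{even}; these words do not refer to degrees. The following is a rescaled form of the boundary formulation of circular flows used in \cite{LNWZ,Nas}.

\begin{definition}
Let $M>2$. An \emph{$M$-current} of a graft is an assignment $f$ of values in $[-1,1]$ to its directed edges whose net inflow is congruent modulo $M$ to $M/2$ at each odd vertex and to $0$ at each even vertex.
\end{definition}

If $f$ is an $M$-current, then so is $-f$.

\begin{lemma}\label{lem:translate}
If a connected graft $(G,T)$ has no $M$-current, then $\Phi_c(G,\sigma)>\frac{2M}{M-2}$ for some signature $\sigma$.
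\end{lemma}

\begin{proof}
Since $G$ is connected and $|T|$ is even, $G$ has a $T$-join, that is, an edge set with odd degree exactly at the vertices of $T$. Make these edges positive and all others negative. Put $r=\frac{2M}{M-2}$, so that $M=r/(\frac r2-1)$.

Suppose that $\psi$ is a circular $r$-flow. By definition we can write
\[
\psi(e)=\tfrac r2\,\nu(e)+\left(\tfrac r2-1\right)f(e),
\]
where $|f(e)|\le1$ and $\nu(e)$ is an integer that is odd exactly when $e$ is positive. At each vertex, the net inflow of $f$ is $-M/2$ times the net inflow of $\nu$. The latter is odd exactly at the vertices of $T$. Thus $f$ is an $M$-current, a contradiction.
\end{proof}

From now on we fix an integer $\ell\ge4$ and a real number $\eta>0$. We put
\[
M=\ell+\eta,
\]
and \emph{current} means $M$-current.

A \emph{pole} is obtained from an $\ell$-regular $\ell$-edge-connected graph, its \emph{closure}, by deleting one vertex and keeping the $\ell$ edges at that vertex as half-edges, called \emph{legs}. Each remaining vertex is declared odd or even. The pole is \emph{odd} or \emph{even} according to the parity of its number of odd vertices. For a vertex set $X$ of a pole, let $d(X)$ count the edges and legs leaving $X$. The connectivity condition says that $d(X)\ge\ell$ for all nonempty $X$. A single vertex with $\ell$ legs is a pole.

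Currents of a pole are defined as for grafts, with the legs also carrying values in $[-1,1]$. To \emph{substitute} a pole for a vertex $x$ of the same parity, delete $x$ and identify the edges and legs at $x$ with the legs of that pole, by any bijection.

\begin{lemma}\label{lem:pole}
The following statements hold.
\begin{enumerate}[label=(\arabic*)]
\item In any current, the net inflow of an even pole is $0$, and that of an odd pole is $\pm M/2$. In particular, this applies to each vertex of a pole.
\item Substituting a pole for a vertex of a pole gives a pole of unchanged parity. A current of the new pole induces a current of the inserted pole by restriction, and one of the original pole by contraction.
\end{enumerate}
\end{lemma}

\begin{proof}
Summing over the vertices, the net inflow of a pole is congruent to $0$ or $M/2$ modulo $M$, according to its parity. Its absolute value is at most $\ell<M$. This proves (1) and the assertion about currents in (2).

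It remains to check connectivity. Let $X$ be the vertex set of the inserted pole and let $Y$ be a nonempty vertex set of the new pole. If $Y\cap X=\emptyset$, then $d(Y)\ge\ell$ by the original pole. Otherwise $d(Y\cap X)\geq\ell$ by the inserted pole and $d(Y\cup X)\geq\ell$ by the original pole. Submodularity gives
\[
d(Y)\ge d(Y\cap X)+d(Y\cup X)-d(X)\ge\ell.\qedhere
\]
\end{proof}

Given a current $f$, the \emph{slack} of a directed edge or leg $e$ is $\lambda(e)=1-f(e)\ge0$. The slack $\lambda(A)$ of a set $A$ is the sum of the slacks of its members.

\begin{definition}
An \emph{$(n,s)$-brake} is an odd pole with $n$ marked legs which, when all directed inward, have total slack at least $s$ in every current.
\end{definition}

By passing to $-f$, the same bound holds when the marked legs are all directed outward.

\begin{lemma}\label{lem:iterate}
Let $1\le n\le\ell$ and $\delta>0$. Suppose that, for every $s\ge0$, the existence of an $(n,s)$-brake implies that of an $(n,s+\delta)$-brake. Then there is a simple $\ell$-regular $\ell$-edge-connected signed graph with $\Phi_c>\frac{2M}{M-2}$.
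\end{lemma}

\begin{proof}
A single odd vertex with $n$ marked legs is an $(n,0)$-brake. By iteration there is an $(n,s)$-brake with $s>n$. The inward and outward slacks of its marked legs add up to $2n<2s$, so it has no current. Join its legs to a new odd vertex. This gives an $\ell$-regular $\ell$-edge-connected graft with no current.

To make this graft simple, substitute for each vertex a copy of $K_\ell$ with one leg at every vertex and with the appropriate parity. This is a pole, since its closure is $K_{\ell+1}$. At each step, the graft is the closure of a pole containing the vertex being replaced. By Lemma~\ref{lem:pole}, the result is therefore $\ell$-edge-connected and has no current. Now apply Lemma~\ref{lem:translate}.
\end{proof}

\section{Frames and ladders}\label{sec:frames}

We first build an even pole in which every current has slack on certain legs. The obstruction is similar to the one that prevents $K_4$ from having a nowhere-zero $3$-flow. An additional even vertex makes it available for odd $\ell$ too.

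Put
\[
a=\left\lceil\frac\ell4\right\rceil,\qquad g=\ell-2a,
\]
and, for $i=1,2,3$,
\[
c_i=\left\lfloor\frac{2a+3-i}3\right\rfloor,\qquad
b_i=\left\lfloor\frac{\ell+3-i}3\right\rfloor,\qquad g_i=b_i-c_i .
\]
Then $\sum c_i=2a$, $\sum b_i=\ell$ and $\sum g_i=g$. Moreover $g_i\ge0$ and $a\ge c_1\ge c_2\ge c_3$. If $\ell\ge5$, then $c_3\ge1$.

\begin{definition}
The \emph{frame} has four odd vertices $u_1,u_2,u_3,h$ and one even vertex $o$. For each $i$ it has
\begin{itemize}
\item $c_i$ edges $hu_i$, $\;b_i$ edges $ou_i$, and $g_i$ edges $u_ju_k$;
\item two disjoint sets $I_i$ and $J_i$ of legs at $u_i$, each of size $a-c_i$.
\end{itemize}
It also has a set $Z$ of $g$ legs at $h$. The legs in $I=I_1\cup I_2\cup I_3$ are directed inward, and those in $J=J_1\cup J_2\cup J_3$ outward.
\end{definition}

Note that $|I|=|J|=a$.

\begin{lemma}\label{lem:framepole}
The frame is an even pole.
\end{lemma}

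\begin{proof}
Join the legs to a new vertex $z$. The vertex $u_i$ has degree $c_i+b_i+g_j+g_k+2(a-c_i)=g+2a=\ell$. The vertices $h$, $o$ and $z$ also have degree $\ell$.

Every parallel class has size at most $\ell/2$. Indeed, $c_i,g_i\le b_i\le\lceil\ell/3\rceil\le\ell/2$ and $g\le\ell/2$. Also $2(a-c_i)\le2$ if $\ell=4$, and $2(a-c_i)\le2a-2\le\ell/2$ if $\ell\ge5$. So each cut with a side of one or two vertices has size at least $\ell$.

For a cut with three vertices on each side, take the side containing $o$. It suffices to show that this side spans at most $\ell$ edges. The set $\{o,u_j,u_k\}$ spans $b_j+b_k+g_i\le\ell$ edges. Any other such side contains $h$ or $z$. Neither is adjacent to $o$, so the side spans at most two parallel classes.
\end{proof}

Let $S_i=\{o,u_j,u_k\}$. Let $C_i$ be the set of edges between $S_i$ and $\{h,u_i\}$, and let $N_i$ consist of the edges of $C_i$ at $u_i$. Then
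\begin{equation}\label{eq:sizes}
|N_i|=b_i+g_j+g_k=c_i+g,\qquad |C_i|=|N_i|+c_j+c_k=\ell .
\end{equation}
For a current of the frame, let $y_i$ be the net inflow through the legs at $u_i$. Since $|I_i|=|J_i|$,
\[
y_i=\lambda(J_i)-\lambda(I_i).
\]

By Lemma~\ref{lem:pole}, each of $u_1,u_2,u_3$ has net inflow $\pm M/2$. Hence two of them, say $u_j$ and $u_k$, have the same net inflow $\varepsilon M/2$, where $\varepsilon\in\{+,-\}$. We fix such a pair and call $(i,\varepsilon)$ the \emph{type} of the current. Direct $C_i$ into $S_i$ if $\varepsilon=+$, and out of $S_i$ if $\varepsilon=-$.

\begin{lemma}\label{lem:type}
A current of type $(i,\varepsilon)$ satisfies
\[
\varepsilon(y_j+y_k)=\eta+\lambda(C_i).
\]
Consequently $\lambda(J)\ge\eta+\lambda(C_i)+\lambda(J_i)$ if $\varepsilon=+$, and $\lambda(I)\ge\eta+\lambda(C_i)+\lambda(I_i)$ if $\varepsilon=-$.
\end{lemma}

\begin{proof}
The vertex $o$ has net inflow $0$, so $S_i$ has net inflow $\varepsilon M$. By \eqref{eq:sizes}, this inflow also equals $y_j+y_k+\varepsilon(\ell-\lambda(C_i))$, which proves the identity. The inequalities follow from $-\lambda(I_j\cup I_k)\le y_j+y_k\le\lambda(J_j\cup J_k)$.
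\end{proof}

When brakes are substituted for odd vertices of the frame, we keep the same notation and use the current obtained by contracting them.

\begin{lemma}\label{lem:braked}
Substitute $(n,s)$-brakes for some odd vertices of the frame, and consider a current of type $(i,\varepsilon)$.
\begin{enumerate}[label=(\arabic*)]
\item If the marked legs of some brake all lie in $C_i$, then $\varepsilon(y_j+y_k)\ge s+\eta$. In particular, $\lambda(J)\ge s+\eta$ if $\varepsilon=+$, and $\lambda(I)\ge s+\eta$ if $\varepsilon=-$.
\item If $\varepsilon=+$ and there is a brake at $u_i$ with its marked legs in $N_i\cup J_i$, then $\lambda(J)\ge s+\eta$.
\item If $\varepsilon=-$ and there is a brake at $u_i$ with its marked legs in $N_i\cup I_i$, then $\lambda(I)\ge s+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the marked legs are all directed into the brake or all directed out of it, so $\lambda(C_i)\ge s$. In (2) they are all directed outward, so $\lambda(C_i)+\lambda(J_i)\ge s$. In (3) they are all directed inward, so $\lambda(C_i)+\lambda(I_i)\ge s$. Apply Lemma~\ref{lem:type}.
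\end{proof}

Our second structure turns slack on the legs of a frame into slack on the marked legs of an odd pole.

\begin{definition}
Let $p,q$ be positive integers with $p,q\le\ell/2\le p+q$, and put $n=p+q$. A \emph{$(p,q)$-ladder} with $L$ layers has even vertices $P_m,Q_m$, which form layer $m$ for $1\le m\le L$, and one odd vertex $v$. Its edges and legs are as follows.
\begin{itemize}
\item There are $\ell-n$ edges, the \emph{rungs}, between $P_m$ and $Q_m$, and $\ell-n$ unmarked legs at $v$.
\item There is a set $E_0$ of $n$ marked legs directed into layer $1$. For $1\le m\le L$ there is a set $E_m$ of $n$ edges directed from layer $m$ to layer $m+1$, or to $v$ when $m=L$.
\item The vertex $P_m$ receives $p$ members of $E_{m-1}$ and sends $q$ members of $E_m$. The vertex $Q_m$ receives $q$ and sends $p$.
\end{itemize}
Subject to these rules, consecutive layers may be joined arbitrarily.
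\end{definition}

\begin{lemma}\label{lem:ladder}
A ladder, with any even poles substituted for its even vertices, is an odd pole. In each of its currents, the sets $E_0,\dots,E_L$ all have the same slack.
\end{lemma}

\begin{proof}
The closure of a one-layer ladder is an $\ell$-regular graph on four vertices whose parallel classes have sizes $p,q,\ell-n\le\ell/2$. It is therefore $\ell$-edge-connected. Longer ladders arise by repeatedly substituting a one-layer ladder for $v$, so Lemma~\ref{lem:pole}(2) gives the first assertion. By Lemma~\ref{lem:pole}(1), each layer has net inflow $0$. Thus all the sets $E_m$ carry the same total value, and they have the same size.
\end{proof}

We denote this common slack by $\Lambda$. To show that a ladder is an $(n,s')$-brake, we must show that $\Lambda\ge s'$ in every current.

\section{Edge connectivity and sharpness of the bound}\label{sec:main}

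We can now carry out the construction. For even $\ell$, three brakes control all six types of current in a frame. For odd $\ell$ we need brakes with more marked legs, and in general we control only five types. The sixth is handled by a long ladder: each time it occurs it changes the slack along one track by at least $\eta$, always in the same direction, so it cannot occur in every layer.

\begin{theorem}\label{thm:construction}
Let $\ell\ge4$ be an integer and let $0<\eta\le1$. Assume that $\eta>\frac12$ if $\ell=5$, and that $\eta>\frac35$ if $\ell=9$. Then there is a simple $\ell$-regular $\ell$-edge-connected signed graph $(G,\sigma)$ with
\[
\Phi_c(G,\sigma)>\frac{2(\ell+\eta)}{\ell+\eta-2}.
\]
\end{theorem}

\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:iterate}. In each of four cases we specify $n$ and $\delta$, assume that an $(n,s)$-brake exists for some $s\ge0$, and construct an $(n,s+\delta)$-brake. Throughout, ``brake'' on its own means a copy of the given $(n,s)$-brake.

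\medskip\noindent
\textbf{Case 1: $\ell$ is even.} Take $n=\ell/2$ and $\delta=\eta$.

If $\ell=4a$, then $g=n$. If $\ell=4a-2$, then $g=n-1$ and $c_i\ge1$. In both cases $|N_i|=c_i+g\ge n$. For each $i$, substitute a brake for $u_i$ with its marked legs in $N_i$. By Lemma~\ref{lem:braked}(1), every current of the resulting even pole $F$ satisfies
\[
\max\{\lambda(I),\lambda(J)\}\ge s+\eta .
\]

Split $Z$ into two sets $Z',Z''$ of size $g/2$, so that $|I\cup Z'|=|J\cup Z''|=n$. Join the legs in $J\cup Z''$ to a new odd vertex $v$ with $n$ further legs, and mark the legs in $I\cup Z'$. The result is an odd pole, since it is obtained by substituting $F$ into a two-vertex pole whose closure is a triangle with every side of multiplicity $n$.

Direct $I\cup Z'$ into $F$ and $J\cup Z''$ out of $F$. Since $F$ has net inflow $0$, these two sets have the same slack. It is at least $\max\{\lambda(I),\lambda(J)\}$, so we have an $(n,s+\eta)$-brake.

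\medskip\noindent
\textbf{Case 2: $\ell$ is odd, $\ell\ge7$ and $\ell\ne9$.} Take $n=2a$ and $\delta=\eta$.

If $\ell=4a-1$, then $a\ge2$, $g=2a-1$ and $c_2\ge1$. If $\ell=4a-3$, then $a\ge4$, $g=2a-3$ and $c_2\ge3$. In both cases
\[
|N_1|\ge|N_2|=c_2+g\ge2a,\qquad |N_3\cup J_3|=a+g\ge2a .
\]
Substitute brakes for $u_1,u_2,u_3$ with their marked legs in $N_1$, $N_2$ and $N_3\cup J_3$, respectively. Call the resulting even pole $F$. By Lemma~\ref{lem:braked}, a current of $F$ with $\lambda(I)<s+\eta$ and $\lambda(J)<s+\eta$ must have type $(3,-)$. By Lemma~\ref{lem:type}, it then satisfies
\begin{equation}\label{eq:drift}
\lambda(I_1\cup I_2)\ge\lambda(J_1\cup J_2)+\eta .
\end{equation}

Take an $(a,a)$-ladder with $L$ layers, where $L\eta\ge s+\eta$, in which all edges sent by $P_m$ are received by $P_{m+1}$ for $m<L$. Substitute a copy of $F$ for each $P_m$, with $I\subseteq E_{m-1}$, $J\subseteq E_m$, and $Z$ the set of rungs. Do this so that the set $J_1\cup J_2$ of each copy is the set $I_1\cup I_2$ of the next copy.

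Suppose that a current has $\Lambda<s+\eta$. Then \eqref{eq:drift} holds in every copy. Adding these $L$ inequalities shows that $I_1\cup I_2$ has slack at least $L\eta$ in the first copy. Hence $\Lambda\ge L\eta\ge s+\eta$, a contradiction. So the ladder is an $(n,s+\eta)$-brake.

\medskip\noindent
\textbf{Case 3: $\ell=5$.} Take $n=3$ and $\delta=2\eta-1$, and put $t=s+\eta$. Then $t\ge\eta>\frac12$ and $s+\delta=t+\eta-1\le t$.

Here $a=2$, $g=1$ and $(c_1,c_2,c_3)=(2,1,1)$. Thus $I_1=J_1=\emptyset$, and each of $I_2,I_3,J_2,J_3,Z$ is a single leg. Substitute three brakes into the frame:
\begin{itemize}
\item one at $u_1$, with marked legs $N_1$;
\item one at $h$, with marked legs the $c_1+c_3=3$ edges of $C_2$ at $h$;
\item one at $u_3$, with marked legs $N_3\cup I_3$.
\end{itemize}
Call the result $F$. By Lemma~\ref{lem:braked}, a current of $F$ with $\lambda(I)<t$ has type $(i,+)$ for some $i$. Since $y_1=0$, Lemmas~\ref{lem:braked}(1) and~\ref{lem:type} then give
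\begin{equation}\label{eq:five}
y_2+y_3\ge t,\qquad\text{or}\qquad y_3\ge t,\qquad\text{or}\qquad y_2\ge\eta .
\end{equation}

Take a $(2,1)$-ladder with $L$ layers, where $L\eta\ge t$. In each layer $(P,Q)$, let $P$ receive $e_1,e_2$ and send $e_3$. Let $e_4,e_5$ be the rungs, directed from $P$ to $Q$. Let $Q$ receive $e_6$ and send $e_7,e_8$. Join the layers so that $e_3$ of each layer is $e_1$ of the next. Substitute copies of $F$ for $P$ and $Q$, attaching their legs as follows.
\[
\begin{array}{c|ccccc}
 & I_2&I_3&J_2&J_3&Z\\\hline
P& e_1&e_2&e_3&e_4&e_5\\
Q& e_7&e_8&e_6&e_5&e_4
\end{array}
\]

Suppose that a current $f$ has $\Lambda<t+\eta-1$. Fix a layer and write $\lambda_x=\lambda(e_x)$, using the directions of the ladder. Then $\Lambda=\lambda_1+\lambda_2+\lambda_6=\lambda_3+\lambda_7+\lambda_8$. Since $P$ and $Q$ have net inflow $0$,
\begin{equation}\label{eq:cons}
\lambda_3+\lambda_4+\lambda_5=1+\lambda_1+\lambda_2,\qquad
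\lambda_4+\lambda_5+\lambda_6=1+\lambda_7+\lambda_8 .
\end{equation}
Apply \eqref{eq:five} to $f$ at $P$. At $Q$, the directions of $I$ and $J$ are opposite to those of the ladder, so apply it to $-f$. Both applications are valid because $\Lambda<t$. Using \eqref{eq:cons}, we find that at least one statement in each of the following rows holds:
\[
\begin{array}{lll}
\text{(P1) }\ \lambda_5\le1-t,\quad&\text{(P2) }\ \lambda_4\ge t+\lambda_2,\quad&\text{(P3) }\ \lambda_3\ge\eta+\lambda_1;\\[2pt]
\text{(Q1) }\ \lambda_4\le1-t,&\text{(Q2) }\ \lambda_5\ge t+\lambda_8,&\text{(Q3) }\ \lambda_6\ge\eta+\lambda_7 .
\end{array}
\]
We claim that (P3) holds. The combinations (P1),(Q2) and (P2),(Q1) are impossible, since $t>\frac12$. The other four combinations without (P3) are treated using the first equation of \eqref{eq:cons}.
\begin{itemize}
\item (P1) and (Q1) give $\Lambda\ge\lambda_3\ge2t-1$.
\item (P2) and (Q2) give $\Lambda\ge\lambda_1\ge2t-1$.
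\item (P1) and (Q3) give $t\le1$ and $\Lambda\ge\lambda_6\ge\eta$.
\item (P2) and (Q3) give $\Lambda\ge\lambda_1+\lambda_6\ge(t-1)+\eta$.
\end{itemize}
Each of these implies $\Lambda\ge t+\eta-1$, contrary to assumption. This proves the claim.

So (P3) holds in every layer, and the edge $e_3$ of the last layer has slack at least $L\eta\ge t>\Lambda$. This contradiction shows that the ladder is a $(3,s+\delta)$-brake.

\medskip\noindent
\textbf{Case 4: $\ell=9$.} Take $n=6$ and $\delta=(5\eta-3)/2$, so that $0<\delta\le\eta$.

Here $a=g=3$, $c_i=2$, $|N_i|=5$ and $|I_i|=|J_i|=1$. We make three even poles from the frame.
\begin{itemize}
\item In $F_1$, each $u_i$ is replaced by a brake with marked legs $N_i\cup I_i$. By Lemmas~\ref{lem:braked}(3) and~\ref{lem:type}, $\lambda(I)<s+\eta$ implies $\lambda(J)\ge\eta$.
\item In $F_2$, the vertex $h$ is replaced by a brake whose marked legs are the six edges from $h$ to $u_1,u_2,u_3$. These carry a total of at most $6-s$ in either direction, while $h$ has net inflow $\pm M/2$. So the total on $Z$ has absolute value at least $M/2-6+s$. Since $F_2$ has net inflow $0$,
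\begin{equation}\label{eq:nine}
|\lambda(I)-\lambda(J)|\ge s+\frac{\eta-3}2 .
\end{equation}
\item In $F_3$, each $u_i$ is replaced by a brake with marked legs $N_i\cup J_i$. By Lemmas~\ref{lem:braked}(2) and~\ref{lem:type}, $\lambda(J)<s+\eta$ implies $\lambda(I)\ge\eta$.
\end{itemize}
Take a $(3,3)$-ladder with three layers in which $P_m$ sends its edges to $P_{m+1}$ and $Q_m$ sends its edges to $Q_{m+1}$, for $m=1,2$. Substitute $F_1$ for $P_1$ and $Q_1$, $F_2$ for $P_2$, and $F_3$ for $P_3$ and $Q_3$. In each copy, $I$ is the received triple, $J$ is the sent triple, and $Z$ is the set of rungs.

Suppose that a current has $\Lambda<s+\delta$. Since $\delta\le\eta$, each of the four triples $P_1P_2$, $Q_1Q_2$, $P_2P_3$, $Q_2Q_3$ has slack at least $\eta$. By \eqref{eq:nine}, one of $P_1P_2$ and $P_2P_3$ has slack at least $\eta+s+(\eta-3)/2$. Adding the slack of the other triple in the same set $E_m$ gives
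\[
\Lambda\ge2\eta+s+\frac{\eta-3}2=s+\delta,
\]
a contradiction. So the ladder is a $(6,s+\delta)$-brake, and the proof is complete.
\end{proof}

Letting $\eta$ decrease to the lower end of its range and combining with Theorem~\ref{thm:upper}, we obtain our main result.

\begin{theorem}\label{thm:main}
The following statements hold, also when $\phi$ is defined using only simple $\ell$-regular signed graphs.
\begin{enumerate}[label=(\arabic*)]
\item If $\ell\ge4$ and $\ell\notin\{5,9\}$, then $\phi(\ell)=\dfrac{2\ell}{\ell-2}$, and the supremum is not attained.
\item $\dfrac{22}7\le\phi(5)\le\dfrac{10}3$.
\item $\dfrac{48}{19}\le\phi(9)\le\dfrac{18}7$.
\end{enumerate}
\end{theorem}

\section{Application to connectivity thresholds}\label{sec:app}

The value $\eta=1$ is allowed in Theorem~\ref{thm:construction} for every $\ell\ge4$. For this reason, the next result has no exceptional cases.

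\begin{corollary}\label{cor:threshold}
For integers $m\ge4$ and $\ell\ge2$, the following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item Every $\ell$-edge-connected signed graph has $\Phi_c\le\frac{2m}{m-2}$.
\item Every $\ell$-edge-connected signed graph has $\Phi_c<\frac{2m}{m-2}$.
\item $\ell\ge m$.
\end{enumerate}
In particular, for every $k\ge2$, the least edge-connectivities that force the three inequalities in \eqref{eq:three} are $2k$, $2k$ and $2k+1$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:upper} shows that (3) implies (2), which implies (1). To see that (1) implies (3), we need an $(m-1)$-edge-connected signed graph with $\Phi_c>\frac{2m}{m-2}$. For $m\ge5$, apply Theorem~\ref{thm:construction} with connectivity $m-1$ and $\eta=1$. For $m=4$, take the all-positive Petersen graph, whose index is $5$. The last assertion is the case $m\in\{2k,2k+1\}$.
\end{proof}

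Taking $m=6$ disproves the conjecture in Section~7 of \cite{LNWZ}.

\begin{corollary}
There is a simple $5$-regular $5$-edge-connected signed graph with no circular $3$-flow.
\end{corollary}

This says nothing against Tutte's $3$-flow conjecture. For a $5$-regular graph, that conjecture concerns the graft in which every vertex is odd, whereas our construction relies on even vertices.

The authors of \cite{LNWZ} also ask for the best bound for signed Eulerian graphs without small negative cuts, a cut being \emph{negative} if it has an odd number of negative edges. They prove that a signed Eulerian graph has a circular $\frac{4k}{2k-1}$-flow exactly when it has a modulo $2k$-orientation, and that edge-connectivity $6k-2$ suffices for this.

\begin{corollary}
For every even $\ell\ge4$, the supremum of $\Phi_c$ over signed Eulerian graphs whose negative cuts all have size at least $\ell$ is $\frac{2\ell}{\ell-2}$. Moreover, for every $k\ge2$, edge-connectivity $4k$ forces a circular $\frac{4k}{2k-1}$-flow in a signed Eulerian graph, while edge-connectivity $4k-2$ does not.
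\end{corollary}

\begin{proof}
In an Eulerian graph every cut has even size. So a cut is negative exactly when it has an odd number of positive edges, and Theorem~\ref{thm:upper} gives both upper bounds. For even $\ell$, the graphs of Theorem~\ref{thm:construction} are Eulerian. This gives the value of the supremum, and $\ell=4k-2$ gives the last assertion.
\end{proof}

\section{Conclusion and open cases}

Table~\ref{tab} lists what is now known about $\phi$. Four values remain undetermined. The first, $\phi(2)$, equals $10$ if and only if Tutte's $5$-flow conjecture holds \cite{LNWZ}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|}
\hline
Edge-connectivity $\ell$ & Lower bound on $\phi(\ell)$ & Upper bound on $\phi(\ell)$\\\hline
$2$ & $10$ \cite{LNWZ} & $12$ \cite{LNWZ}\\\hline
$3$ & $5$ (Petersen graph) & $6$ \cite{LNWZ}\\\hline
$5$ & $22/7$ (Theorem~\ref{thm:main}) & $10/3$ \cite{Nas}\\\hline
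$9$ & $48/19$ (Theorem~\ref{thm:main}) & $18/7$ \cite{Nas}\\\hline
every other $\ell\ge4$ & $2\ell/(\ell-2)$ (Theorem~\ref{thm:main}) & $2\ell/(\ell-2)$ \cite{Nas}\\\hline
\end{tabular}
\caption{The largest circular flow index of $\ell$-edge-connected signed graphs.}\label{tab}
\end{table}

For $\ell=5$ and $\ell=9$, the set $N_2$ is too small to hold the $2a$ marked legs needed in Case~2. The substitutes in Cases~3 and~4 lose a constant at each step, which is why $\eta$ cannot tend to $0$ there. For $\ell=3$ the frame is not a pole. We do not know whether these obstacles are only defects of the method.

\begin{problem}
Does $\phi(\ell)=\frac{2\ell}{\ell-2}$ hold for $\ell=3$, $5$ and $9$?
\end{problem}

Finally, for odd $\ell$ our examples have vertices of odd degree and even positive degree, and we have made no attempt to keep them planar. They therefore leave open the corresponding extremal problems for unsigned graphs and for signed planar graphs.

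\begin{thebibliography}{99}

\bibitem{GTZ98} L.~A. Goddyn, M. Tarsi and C.-Q. Zhang. On $(k,d)$-colorings and fractional nowhere-zero flows. \emph{J. Graph Theory} 28 (1998), 155--161.

\bibitem{HLWZ18} M. Han, J. Li, Y. Wu and C.-Q. Zhang. Counterexamples to Jaeger's circular flow conjecture. \emph{J. Combin. Theory Ser. B} 131 (2018), 1--11.

\bibitem{J88} F. Jaeger. Nowhere-zero flow problems. In \emph{Selected Topics in Graph Theory 3}, Academic Press, 1988, 71--95.

\bibitem{Jaf} A. Jafari. The modular Nash--Williams theorem. arXiv:2610.07034, 2026.

\bibitem{KNNW} F. Kardo\v{s}, J. Narboni, R. Naserasr and Z. Wang. Circular $(4-\epsilon)$-coloring of some classes of signed graphs. arXiv:2107.12126, 2021.

\bibitem{LNWZ} J. Li, R. Naserasr, Z. Wang and X. Zhu. Circular flows in mono-directed signed graphs. arXiv:2212.10757, 2022.

\bibitem{LWZ20} J. Li, Y. Wu and C.-Q. Zhang. Circular flows via extended Tutte orientations. \emph{J. Combin. Theory Ser. B} 145 (2020), 307--322.

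\bibitem{LTWZ13} L.~M. Lov\'asz, C. Thomassen, Y. Wu and C.-Q. Zhang. Nowhere-zero $3$-flows and modulo $k$-orientations. \emph{J. Combin. Theory Ser. B} 103 (2013), 587--598.

\bibitem{M73} G.~H.~J. Meredith. Regular $n$-valent $n$-connected nonHamiltonian non-$n$-edge-colorable graphs. \emph{J. Combin. Theory Ser. B} 14 (1973), 55--60.

\bibitem{Nas} R. Naserasr. Jaeger conjecture and Jaeger--Zhang conjecture. arXiv:2611.08862, 2026.

\bibitem{NWZ21} R. Naserasr, Z. Wang and X. Zhu. Circular chromatic number of signed graphs. \emph{Electron. J. Combin.} 28(2) (2021), \#P2.44.

\bibitem{Th12} C. Thomassen. The weak $3$-flow conjecture and the weak circular flow conjecture. \emph{J. Combin. Theory Ser. B} 102 (2012), 521--529.

\bibitem{T54} W.~T. Tutte. A contribution to the theory of chromatic polynomials. \emph{Canad. J. Math.} 6 (1954), 80--91.

\end{thebibliography}

\end{document}
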